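\documentclass{article}\textheight9in\textwidth6.5in
\usepackage{amsmath,amssymb}
\begin{document}

\newcommand\qed{\hfill\rule{1ex}{1.5ex}\par\medskip}
\newcommand\D{\mathbf{D}}\newcommand\E{\mathbf{E}}\newcommand\I{\mathbf{I}}
\newcommand\K{\mathbf{K}}\newcommand\M{\mathbf{M}}\newcommand\T{\mathbf{T}}
\newcommand\m{\mathbf{m}}\newcommand\dd{\mathbf{d}}
\newtheorem{thr}{Theorem}\newtheorem{lem}{Lemma}\newtheorem{nt}{Note}
\newtheorem{prp}{Proposition}\newtheorem{dfn}{Definition}
\newtheorem{cor}{Corollary}

\title{A Converse to Randomness Conservation;\\
Typical Outputs of Partial Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin's Randomness Conservation Theorem states that algorithms cannot increase
his Deficiency of Randomness $\D$. We prove its converse for every recursively
enumerable semimeasure $\mu$. All sequences of deficiency at most $c$ are
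computed from inputs of deficiency at most $c+O(1)$ by an algorithm whose
output distribution does not exceed $\mu$. A single algorithm serves all $c$ at
the additional cost $\K(c)$. So, within a logarithmic term, no conserved
deficiency is larger than $\D$. Applications include an explicit criterion for
typical outputs of partial algorithms and a comparison of three definitions of
Mutual Information in infinite sequences.
\end{abstract}

\vspace{1pc}\centerline{\bf\large I. THE CONVERSE}

\addtocounter{section}{-1}\section{Initial Remarks}
\subsection{Introduction}

An output of a probabilistic algorithm can be called typical in two senses. It
may pass the tests of randomness for the output distribution, or it may be
produced from a random input. For total algorithms the two senses agree. The
distributions of partial algorithms are only semimeasures, and here a simple
example shows a difficulty.

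Suppose $n$ zeros are to be printed with probability $p_n$, where the $p_n$ are
enumerable from below and decrease to $0$. One can read the input as a real and
print the $n$-th zero upon seeing that it is less than $p_n$. Then only the
input $0$ gives an infinite output. Yet, for suitable $p_n$, another algorithm
with the same probabilities prints infinitely many zeros on a random input
[Bienvenu et al.]. So one has to ask which sequences are typical outputs of
{\em some} algorithm that keeps within a given distribution $\mu$.

A necessary condition comes from the central result of [Levin 84], its
Theorem~1. That work defines the Deficiency of Randomness $\D(\varphi/\mu)$ and
proves $\D(A(\varphi)/A(\mu))\le\D(\varphi/\mu)+O(1)$ for all semimeasures
$\varphi,\mu$ and each recursively enumerable (r.e.) operator $A$. Let
$\lambda$ be the uniform measure and $\dd(\omega)=\D(\omega/\lambda)$. As $\D$
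is non-increasing in $\mu$, it follows that
\begin{equation}\label{cons}
 \D(\alpha/\mu)\le\dd(\omega)+O(1)\qquad
 \mbox{if }A(\omega)=\alpha\mbox{ and }A(\lambda)\le\mu ,
\end{equation}
with the constant depending on $A$. This leaves open whether $\D$ detects every
obstacle to having a random preimage.

We show that it does, for every r.e.\ semimeasure (Theorem~\ref{t1}). For each
bound $c$ on the deficiency, one algorithm reverses (\ref{cons}) within a
constant independent of $c$. An algorithm that does not depend on $c$ reverses
it within $\K(c)+O(1)$, which is logarithmic in $c$. We have not been able to
remove this last term, nor to show that it is needed. It has no effect on which
sequences are random.

In Part II the deficiency is expressed, with the same logarithmic accuracy,
through the universal distribution on finite strings. We also show that
$A(\lambda)\le\mu$ cannot be replaced by an equality, and draw conclusions for
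Mutual Information.

\subsection{Brief References}

Tests of randomness come from [Martin-L\"of]. Tests with bounded mean were
introduced in [Levin 76] and studied in [G\'acs 80]. That the r.e.\ semimeasures
on strings are the output distributions of algorithms is proved in
[Zvonkin, Levin]; we use their way of allocating inputs to outputs.

For recursive measures the converse of (\ref{cons}), in its qualitative form,
is Shen's principle ``no randomness ex nihilo''. In [Bienvenu et al.] it is
extended to recursive semimeasures. The same work shows that for r.e.\
semimeasures the image of the random sequences depends on the algorithm and not
only on its distribution, and asks which sequences should be called random for
such a distribution. The case $\mu=\M$ of our result is the theorem of
[Ku\v cera] and [G\'acs 86] that every sequence is computable from a random
one. Its proof in [Levin 12], explained in [Barmpalias, Shen], gives a random
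preimage when $\M(\alpha_n)/\mu(\alpha_n)$ is bounded and the values of $\mu$
are suitably rounded. The rounding and the compactness argument below are
adapted from there. Boundedness of this ratio is not necessary, as
Section~\ref{s31} shows.

The closest work is [Levin 12]. It introduces, for r.e.\ $\mu$, a second
deficiency $\dd_\mu$, designed to be the largest lower semicontinuous one that
is conserved, and observes that $\D$ is a lower bound for it. We prove the
opposite bound. The main new step is the Packing Lemma of Section~\ref{s12},
with its conversion into tests in Section~\ref{s21}.

\subsection{Conventions}

$\Omega$ is the space of infinite binary sequences and $S$ the set of finite
ones; $l(x)$ is the length of $x$, and $\alpha_n$ the $n$-bit prefix of
$\alpha$. By $x\subset y$ we mean that $x$ is a prefix of $y$, possibly equal
to it. A string also stands for the set of its infinite extensions and for the
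indicator of that set. For $b:S\to[0,\infty)$ and $R\subset S$ put
$b(R)=\sum_{y\in R}b(y)$ and $\widehat b(x)=\sum_{y\supset x}b(y)$. Logarithms
are binary. ([Levin 84] uses natural logarithms and a recursively homeomorphic
copy of $\Omega$; neither matters.)

The signs $\prec,\succ,\asymp$ denote relations within an additive constant,
and $\preceq,\succeq$ within a constant factor. The constants may depend on the
semimeasure and the algorithm under discussion, but not on sequences, strings or
the level $c$ below. The universal r.e.\ distribution on finite objects is
$\m$, and $\K\asymp-\log\m$ is the prefix complexity; $\K(\infty)=\infty$. For
strings $y$ and integers $c\ge0$ we have $\m(y)\m(c)\preceq\m(y,c)\preceq\m(y)$,
and we may assume $\m(y,c)\ge2^{-c-2l(y)-3}$.

The following definitions are those of [Levin 84]. A {\em semimeasure} is a
positive, positively homogeneous, superadditive functional $\mu$ on continuous
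functions $\Omega\to\mathbb R$. We assume $\mu(1)\le1$. In particular,
$\mu(x)\ge\mu(x0)+\mu(x1)$. It is r.e.\ if its values are uniformly enumerable
from below on {\em elementary} functions, i.e., rational-valued ones depending
on finitely many digits. It extends to upper semicontinuous $h$ as the infimum
of $\mu(f)$ over continuous $f\ge h$, and then to any $F\ge0$ as the supremum
of $\mu(h)$ over upper semicontinuous $h\le F$. For lower semicontinuous $F$,
continuous $h$ suffice. Semimeasures are compared on non-negative functions.
There is a universal r.e.\ semimeasure $\M$: each r.e.\ semimeasure $\nu$
satisfies $\nu\preceq\M$ [Levin 84, Proposition~3].

Let $t^\rho:\Omega\to[0,\infty]$ be the lower semicontinuous function whose
subgraph is enumerated by $\rho\in\Omega$; call $\rho$ its {\em code}. Put
$t^\rho_\mu=t^\rho$ if $\mu(t^\rho)\le1$, and $t^\rho_\mu=0$ otherwise. Then
\[ \D(\alpha/\mu)=\lfloor\log\M(\rho\mapsto t^\rho_\mu(\alpha))\rfloor . \]
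Since $\M(\{\rho\})>0$ for recursive $\rho$, the deficiency is bounded from
below, and is infinite if $\mu(\alpha_n)=0$ for some $n$.

An {\em algorithm} $A$ is a uniformly r.e.\ family of open sets
$G_x\subset\Omega$ in which $G_{x0},G_{x1}$ are disjoint subsets of $G_x$. On
inputs from $G_x$ it prints $x$. So $A(\omega)=\alpha$ means
$\omega\in\bigcap_nG_{\alpha_n}$. As an operator it takes $f\ge0$ to
$\omega\mapsto\sup\{\min_xf:\omega\in G_x\}$, with $\sup\emptyset=0$. Thus
$A(\lambda)(x)=\lambda(G_x)$. The inequality $A(\lambda)\le\mu$ needs checking
only on strings. Indeed, write an elementary $f\ge0$ as $\sum a_x\cdot x$,
where $a_x\ge0$ is the increase of $\min f$ from the parent of $x$ to $x$ (for
the empty string, $\min f$ itself). Then
$A(\lambda)(f)=\sum a_x\lambda(G_x)$, while $\sum a_x\mu(x)\le\mu(f)$.

Let $\T$ be the largest, within a constant factor, r.e.\ function
$\Omega\to[0,\infty]$ with $\lambda(\T)\le1$. It is finite exactly on
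Martin-L\"of random sequences.

\begin{nt}\label{n1} $\dd(\omega)\asymp\log\T(\omega)$.\end{nt}

Indeed, $\T$ has a recursive code, which gives $\succ$. For $\prec$, stop the
enumeration of $t^\rho$ just before its $\lambda$-mean exceeds $1$. The result
$u^\rho\ge t^\rho_\lambda$ is r.e.\ jointly in $\rho,\omega$. So
$\M(\rho\mapsto u^\rho(\omega))$ is r.e.\ in $\omega$, and by superadditivity
its mean is at most $\M(1)\le1$. Hence it is $\preceq\T(\omega)$.

\section{Allocation on Finite Strings}
\subsection{Capacities and Closed Strings}\label{s11}

Fix an r.e.\ semimeasure $\mu$ and an integer {\em level} $c\ge0$. Everything
in this section is effective uniformly in $c$. Each string $y$ will ask for a
private set of inputs, of size proportional to
\[ w(y)=2^{-c}\,\m(y,c). \]
Such a set is too large to consist of inputs of deficiency much above $c$. We
grant these requests as long as $\mu$ has room for them.

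Let $\mu_s,w_s$ be recursive non-decreasing approximations of $\mu,w$ on $S$,
with finite supports and dyadic values, such that
$\mu_s(x)\ge\mu_s(x0)+\mu_s(x1)$. We first round them, so that the room at each
string changes only finitely often. At the first stage $s$ with $\mu_s(y)>0$
define the {\em grain} $g(y)=4^{-c-l(y)-3}\mu_s(y)$; if there is no such stage,
$g(y)=0$. Let $g_s(y)$ be $g(y)$ from that stage on, and $0$ before it. Then
\begin{equation}\label{grain}
 \widehat g_s(x)\le\mu_s(x)/2,\qquad g(y)+g(y0)+g(y1)\le w(y)/2 .
\end{equation}
The {\em capacity} $\kappa_s(x)$ is $\mu_s(x)+\widehat g_s(x)$ rounded down to
a multiple of $g(x)$; it is $0$ if $\mu_s(x)=0$. It is superadditive:
\[ \kappa_s(x0)+\kappa_s(x1)\le\mu_s(x)+\widehat g_s(x)-g_s(x)\le\kappa_s(x). \]
It is non-decreasing in $s$ and at most $2$, so it reaches its limit
$\kappa(x)$ at a finite stage. We have
\begin{equation}\label{cap}
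 \kappa(x)=\mu(x)+\widehat g(x)-e(x),\qquad 0\le e(x)\le g(x);
\end{equation}
in particular $\kappa(x)\ge\mu(x)$.

The {\em allocation} $b$ starts at $0$. At stage $s$ go through the strings $y$
in the support of $w_s$, and raise $b(y)$ as much as the conditions
\[ b(y)\le w_s(y),\qquad \widehat b(x)\le\kappa_s(x)\ \mbox{ for all }x\subset y \]
allow. Call the result $b_s$. Outside the description of this process, $b$
denotes the limit.

\begin{dfn} A string $x$ is {\em full} at stage $s$ if
$\widehat b_s(x)=\kappa_s(x)$. It is {\em closed} (at level $c$) if it is full
at all sufficiently late stages.\end{dfn}

Since $\kappa_s(x)$ stabilizes, a string that is full at infinitely many stages
is closed. After each stage either $b_s(y)=w_s(y)$ or some prefix of $y$ is
full. This gives the first part of the following Note. The second holds because
no raise is possible under a full string.

\begin{nt}\label{n2} If no prefix of $y$ is closed then $b(y)=w(y)$. If $x$ is
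closed then $\widehat b(x)=\kappa(x)$, and $b_s$ eventually stops changing on
the extensions of $x$.\end{nt}

\subsection{The Packing Lemma}\label{s12}

We want to declare non-random all sequences with a closed prefix. But closed
strings cannot be enumerated: a full string may receive new capacity. We must
therefore act on full strings without waiting, and many of these actions will
be wasted. The next lemma bounds the waste, provided we act only on strings
lying beyond the current allocation.

\begin{dfn} A {\em trap} (of level $c$) is a pair $(z,s)$ such that
$\kappa_s(z)>0$, $\widehat b_s(z)=0$, and some prefix of $z$ is full at stage
$s$.\end{dfn}

\begin{lem}[Packing]\label{l1}
Let weights $a(z,s)\ge0$ be given on finitely many traps, so that
\begin{equation}\label{pack}
 \sum\{a(z,s'):\ z\supset x,\ s'\le s\}\le\kappa_s(x)\quad\mbox{for all }x,s.
\end{equation}
Then $\sum a(z,s)\le2w(S)$.\end{lem}

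\paragraph{Proof:} Replay the process, keeping a further function $p\ge0$ on
$S$, initially $0$. At stage $s$ first make the raises of $b$, one at a time.
Whenever $b(y)$ is raised by $\eta$, {\em erase} the amount $\eta$ of $p$ from
the prefixes of $y$, taking it from the longest prefixes first; if they hold
less than $\eta$, erase all they hold. Then add the weights $a(z,s)$ to $p(z)$,
one at a time. The total erased never exceeds $b(S)$. So it is enough to prove
$p(S)\le b(S)$.

First, at every moment of stage $s$,
\begin{equation}\label{own}
 p(u)>0\ \Longrightarrow\ \widehat p(u)+\widehat b(u)\le\kappa_s(u).
\end{equation}
When a weight was last added at $u$, we had $\widehat b(u)=0$. Thus all raises
on the extensions of $u$ came later. As $p(u)$ is still positive, each of them
erased its whole amount, and did so on extensions of $u$. Hence
$\widehat p(u)+\widehat b(u)$ is at most the total weight added so far on the
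extensions of $u$. Now (\ref{pack}) gives (\ref{own}).

We show by induction on time that $p(R)\le b(R)$ for every set $R\subset S$
closed under prefixes. Raises preserve this. Let a weight have just been added
at $z\in R$, and let $x\subset z$ be full. Write $S_u$ for the set of
extensions of $u$. The set $R\setminus S_x$ is closed under prefixes and does
not contain $z$, so the inequality holds for it. It remains to treat
$R\cap S_x$. Put
\[ Z(u)=p(R\cap S_u)+b(S_u\setminus R). \]
We claim $Z(u)\le\kappa_s(u)$. For long $u$ both sides vanish, so we may use
downward induction on $l(u)$.
\begin{itemize}
\item If $u\notin R$ then $Z(u)=\widehat b(u)\le\kappa_s(u)$.
\item If $u\in R$ and $p(u)=0$ then
 $Z(u)=Z(u0)+Z(u1)\le\kappa_s(u0)+\kappa_s(u1)\le\kappa_s(u)$.
\item If $u\in R$ and $p(u)>0$ then
 $Z(u)\le\widehat p(u)+\widehat b(u)\le\kappa_s(u)$ by (\ref{own}).
\end{itemize}
Since $x$ is full, $Z(x)\le\kappa_s(x)=b(S_x)$. This is
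$p(R\cap S_x)\le b(R\cap S_x)$. \qed

\section{Infinite Sequences}
\subsection{Closed Strings Give Tests}\label{s21}

Now all levels are used together; a superscript shows the level. The test
$x/r$, equal to $1/r$ on the extensions of $x$ and to $0$ elsewhere, has
$\mu$-mean at most $1$ iff $r\ge\mu(x)$. We do not decide how much weight each
such test should get. We only list, for each trap, what the tests together must
achieve on it. The Packing Lemma shows that these demands are consistent. Here
we use the fact that $\M$ majorizes all r.e.\ superadditive functionals, and
not only the output distributions of algorithms.

\begin{lem}\label{l2} If a prefix of $\alpha$ is closed at level $c$, then
$\D(\alpha/\mu)\succ c$.\end{lem}

\paragraph{Proof:} For each string $x$ and rational $r>0$ choose effectively a
recursive code $\rho_{x,r}$ of $x/r$. These codes are distinct. For a trap
$j=(z,s)$ of level $c_j=c$ define $f_j:\Omega\to[0,\infty)$ by
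\[ f_j(\rho_{x,r})=1/r\quad\mbox{if }x\subset z\mbox{ and }r
 \mbox{ is a multiple of }g^c(x)\mbox{ with }\kappa^c_s(x)\le r\le2, \]
and $f_j=0$ at all other points. Since $\kappa^c_s(z)>0$, all these grains are
positive and known at stage $s$. So $f_j$ has finite non-empty support, which
can be listed from $j$; it is upper semicontinuous.

Consider a finite combination $\sum a_jf_j$ over traps of any levels, with
$a_j\ge0$. We claim that
\begin{equation}\label{dual}
 \sum a_j2^{c_j-1}\le\max_\rho\sum a_jf_j(\rho).
\end{equation}
By scaling we may take the right side to be $1$. Fix $c,x,s$ and let
$r=\kappa^c_s(x)$. If $r=0$, there is no trap $(z,s')$ of level $c$ with
$z\supset x$, $s'\le s$. If $r>0$, each such trap has $f_j(\rho_{x,r})=1/r$, so
their weights add up to at most $r$. Thus the weights of level $c$ satisfy
(\ref{pack}). By Lemma~\ref{l1} their sum is at most $2^{1-c}\sum_y\m(y,c)$.
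Multiplying by $2^{c-1}$ and summing over $c$ gives (\ref{dual}).

For continuous $f$ put
\[ \nu(f)=\sup\Bigl\{h+\sum a_j2^{c_j-1}:\ h\in\mathbb R,\ a_j\ge0,\
 h+\sum a_jf_j\le f\Bigr\}, \]
the sums being finite. By (\ref{dual}), $\min f\le\nu(f)\le\max f$. The
functional $\nu$ is positively homogeneous and superadditive, since the
admissible combinations can be scaled and added. It is r.e., since rational
$h,a_j$ suffice, and for them and elementary $f$ the condition is decidable.
Hence $\nu\preceq\M$. Every continuous $f\ge f_j$ has $\nu(f)\ge2^{c_j-1}$.
Therefore
\[ \M(f_j)\succeq2^{c_j}, \]
with a constant independent of $j$.

Let $x_0\subset\alpha$ be closed at level $c$. We may assume $\mu(\alpha_n)>0$
for all $n$, as otherwise $\D(\alpha/\mu)=\infty$. By Note~\ref{n2}, $b^c$ has
finite support on the extensions of $x_0$. Take a prefix $z\supset x_0$ of
$\alpha$ with $\widehat{b^c}(z)=0$. Take $s$ so late that $x_0$ is full and
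$\kappa^c_s=\kappa^c$ on all prefixes of $z$. Then $j=(z,s)$ is a trap. At each
point $\rho=\rho_{x,r}$ in the support of $f_j$ we have $x\subset\alpha$ and
$r\ge\kappa^c(x)\ge\mu(x)$. So $t^\rho_\mu(\alpha)=1/r=f_j(\rho)$. Thus $f_j$
is an upper semicontinuous minorant of $\rho\mapsto t^\rho_\mu(\alpha)$, and
$\D(\alpha/\mu)\succ c$. \qed

\subsection{Granted Requests Give Preimages}

\begin{lem}\label{l3} There are algorithms $A^c$, uniform in $c$, with
$A^c(\lambda)\le\mu$ and the following property. If no prefix of $\alpha$ is
closed at level $c$, then $\alpha=A^c(\omega)$ for some $\omega$ with
$\dd(\omega)\prec c$.\end{lem}

\paragraph{Proof:} Fix $c$. Put $v_s(x)=0$ if $\mu_s(x)=0$. Otherwise, going
from long strings to short ones, let $v_s(x)$ be the least multiple of $g(x)$
that is not less than $b_s(x)+v_s(x0)+v_s(x1)$. These values do not decrease
with $s$. By induction and (\ref{grain}),
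\[ v_s(x)\le\widehat b_s(x)+\widehat g_s(x)\le\mu_s(x)+2\widehat g_s(x)
 \le2\mu_s(x). \]
So each $v_s(x)$ changes only finitely often.

We maintain growing clopen sets $G_x,B_x$ of measures $v_s(x)/2$ and
$b_s(x)/2$, such that $B_x,G_{x0},G_{x1}$ are disjoint subsets of $G_x$. At
each stage enlarge them from short strings to long ones, taking the new points
for $B_x,G_{x0},G_{x1}$ from the unused part of $G_x$. There is enough room by
the definition of $v_s$, and all the values are dyadic. The limit sets $G_x$
form an algorithm $A^c$ with $A^c(\lambda)\le\mu$. Each $G_x$ is {\em clopen},
as it changes finitely often. The sets $B_y=B^c_y$ are uniformly r.e., and are
disjoint for different $y$ at the same level.

Let $U_i=\{\omega:\T(\omega)>2^i\}$; then $\sum_{i\ge0}2^i\lambda(U_i)\le2$.
For each $k\ge1$ the function
\[ q_k(y,c)=2^{c+k}\lambda(B^c_y\cap U_{c+k}) \]
is r.e., uniformly in $k$, and its sum over $y,c$ is at most $2$. Applying the
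universality of $\m$ to $\sum_kq_k/k^2$, we get $q_k(y,c)\le Ck^2\m(y,c)$ for a
constant $C$. Fix $k$ with $Ck^2<2^{k-1}$. Then for all $y,c$,
\[ \lambda(B^c_y\cap U_{c+k})<w^c(y)/2 . \]

If $\alpha$ has no closed prefix at level $c$, then by Note~\ref{n2}
$\lambda(B^c_y)=w^c(y)/2$ for every $y\subset\alpha$. So none of these sets is
contained in $U_{c+k}$. The sets $G_{\alpha_n}\setminus U_{c+k}$ are therefore
non-empty, closed and nested. A common point $\omega$ has $A^c(\omega)=\alpha$
and $\T(\omega)\le2^{c+k}$. By Note~\ref{n1}, $\dd(\omega)\prec c$. \qed

\subsection{Conservation is Tight}

We can now reverse (\ref{cons}). The minimum of an empty set is $\infty$.

\begin{thr}[Converse to conservation]\label{t1}
Let $\mu$ be an r.e.\ semimeasure.
\begin{enumerate}
\item There are a constant $k$ and algorithms $A_c$, uniform in $c\ge0$, such
that $A_c(\lambda)\le\mu$ and
\[ \{\alpha:\ \D(\alpha/\mu)\le c\}\ \subset\
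 \{A_c(\omega):\ \dd(\omega)\le c+k\}. \]
\item For each $\varepsilon>0$ there is one algorithm $A$ such that
$(1-\varepsilon)\mu(x)\le A(\lambda)(x)\le\mu(x)$ for all $x\in S$, and for all
$\alpha\in\Omega$,
\[ \D(\alpha/\mu)\ \prec\ \min\{\dd(\omega):A(\omega)=\alpha\}\ \prec\
 \D(\alpha/\mu)+\K(\D(\alpha/\mu)). \]
\end{enumerate}\end{thr}

\paragraph{Proof:} By Lemma~\ref{l2} there is $k_0$ such that no prefix of
$\alpha$ is closed at any level $c\ge\D(\alpha/\mu)+k_0$. Take $k_0$ so large
that this bound is never negative. Item 1 follows from Lemma~\ref{l3} with
$A_c=A^{c+k_0}$.

For item 2 let $Z$ be an algorithm with $Z(\lambda)(x)=\mu(x)$ for all $x$
[Zvonkin, Levin]. It is obtained by allocating nested sets of measures
$\mu_s(x)$ as above. Choose $j$ with $2^{-j}\le\varepsilon$. On input $u\omega$,
where $l(u)=j$ and $u\ne0^j$, let $A$ run $Z$ on $\omega$. On input
$0^jp\,\omega$, where $p$ is a program for $c$ on the optimal prefix machine,
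let it run $A^c$ on $\omega$. The bounds on $A(\lambda)$ hold because
$\sum2^{-l(p)}\le1$. The left inequality is (\ref{cons}).

The function $\omega\mapsto\sum_p2^{-l(p)}\T(0^jp\,\omega)$ is r.e.\ and has
mean at most $2^j$. Hence $\dd(0^jp\,\omega)\prec\dd(\omega)+l(p)$. Taking a
shortest $p$, we get from Lemma~\ref{l3}
\begin{equation}\label{mix}
 \min\{\dd(\omega):A(\omega)=\alpha\}\prec c+\K(c)\quad
 \mbox{if no prefix of $\alpha$ is closed at level $c$.}
\end{equation}
Put $c=\D(\alpha/\mu)+k_0$. \qed

In particular, $\D(\alpha/\mu)$ is finite iff some algorithm with distribution
at most $\mu$ produces $\alpha$ from a Martin-L\"of random input, and one
algorithm produces all such $\alpha$. The theorem also limits any attempt to
strengthen (\ref{cons}) by enlarging $\D$.

\begin{cor}\label{c1} Let $\mu$ be r.e., and let $D'$ be any function on
$\Omega$ such that $D'(A(\omega))\prec\dd(\omega)$ for each algorithm $A$ with
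$A(\lambda)\le\mu$. Then
$D'(\alpha)\prec\D(\alpha/\mu)+\K(\D(\alpha/\mu))$.\end{cor}

This is immediate from item 2. The deficiency $\dd_\mu$ of [Levin 12] has the
assumed property by its construction, and is shown there to majorize $\D$. Thus
\begin{equation}\label{same}
 \D(\alpha/\mu)\prec\dd_\mu(\alpha)\prec\D(\alpha/\mu)+\K(\D(\alpha/\mu)).
\end{equation}

\vspace{1pc}\centerline{\bf\large II. APPLICATIONS}

\section{Typical Outputs}
\subsection{An Explicit Criterion}\label{s31}

For recursive measures, randomness is equivalent to the boundedness of either
of the ratios $\m(\alpha_n)/\mu(\alpha_n)$ and $\M(\alpha_n)/\mu(\alpha_n)$.
The criterion for r.e.\ semimeasures lies between the two.

A {\em tree at $x$} is a set $R$ of extensions of $x$ which contains $x$ and,
with each $y$, all strings between $x$ and $y$. It may be infinite. Its
{\em boundary} $\partial R$ consists of the strings outside $R$ whose parents
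are in $R$. Put $\mu[R]=\mu(x)-\sum_{y\in\partial R}\mu(y)$. This is the
probability that the output reaches $x$ and never leaves $R$ afterwards.

\begin{dfn} $\displaystyle\E(\alpha/\mu)=\Bigl\lfloor\log\,
\sup_{x\subset\alpha}\ \inf_{R}\ \frac{\m(R)}{\mu[R]}\Bigr\rfloor$, where $R$
ranges over the trees at $x$.\end{dfn}

\begin{thr}\label{t2} For an r.e.\ semimeasure $\mu$, the values
$D=\D(\alpha/\mu)$ and $E=\E(\alpha/\mu)$ satisfy $D\prec E+\K(E)$ and
$E\prec D+\K(D)$.\end{thr}

\paragraph{Proof:} The argument compares flows and cuts in a tree. Fix a level
$c$ and define $\kappa[R]$ like $\mu[R]$. By (\ref{cap}),
$\kappa[R]=\mu[R]+g(R)-e(x)+e(\partial R)$ for a tree $R$ at $x$. With
(\ref{grain}) this gives
\[ \mu[R]\le\kappa[R]\le\mu[R]+w(R)/2 . \]

Let $x\subset\alpha$ be closed. For every tree $R$ at $x$,
\[ \kappa(x)=\widehat b(x)=b(R)+\sum_{y\in\partial R}\widehat b(y)
 \le w(R)+\kappa(\partial R). \]
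So $\mu[R]\le w(R)\preceq2^{-c}\m(R)$, and $E\succ c$. Hence, if $E$ is finite,
no prefix is closed at some level $c\asymp E$. Then (\ref{mix}) and
(\ref{cons}) give $D\prec E+\K(E)$.

If $D$ is finite, by Lemma~\ref{l2} no prefix of $\alpha$ is closed at some
level $c\asymp D$. For $x\subset\alpha$ let $R$ consist of the extensions of
$x$ that have no closed prefix. This is a tree at $x$, and all strings of
$\partial R$ are closed. By Note~\ref{n2},
\[ \kappa(x)\ge\widehat b(x)=w(R)+\kappa(\partial R). \]
Thus $w(R)\le\kappa[R]$, and so $w(R)\le2\mu[R]$. Since
$w(R)\succeq2^{-c}\m(c)\m(R)$, we get $E\prec c+\K(c)$. \qed

Every tree at $x$ has $\m(R)/\mu[R]\ge\m(x)/\mu(x)$. The tree of all extensions
has $\m(R)/\mu[R]\preceq\M(x)/\mu(x)$. This recovers the known sufficient
condition, and shows that it is not necessary: let
$\mu(0^n)=\sum_{k\ge n}\m(k)$ and $\mu(x)=0$ for other $x$. The trees
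$\{0^k:k\ge n\}$ make $\E(0^\infty/\mu)$ finite, although
$\M(0^n)/\mu(0^n)\to\infty$.

\subsection{The Distribution Cannot be Matched Exactly}

The algorithm of Theorem~\ref{t1} leaves a small part of $\mu$ unused. This is
unavoidable.

\begin{prp}\label{p1} There is an r.e.\ semimeasure $\mu$ such that, for every
algorithm $A$ with $A(\lambda)(x)=\mu(x)$ for all $x\in S$, some $\alpha$ with
$\D(\alpha/\mu)<\infty$ has no Martin-L\"of random preimage under $A$.\end{prp}

\paragraph{Proof:} It suffices to give the values of $\mu$ on strings. Put
$\mu(1^e)=2^{-e}$. The $e$-th algorithm $(G_x)$ is treated on the strings
$x_n=1^e0^{n+1}$, $n\ge0$; all remaining values are $0$. Let
$\varepsilon_i=2^{-e-1-i}$, and let $\m_t$ approximate $\m$ on integers from
below, with finite support.

Before round $t=0,1,\dots$ there are markers $N_0<\dots<N_t$, with
$\mu(x_n)=\varepsilon_i$ for $N_{i-1}<n\le N_i$ and $\mu(x_n)=0$ for $n>N_t$.
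Here $N_{-1}=-1$, and initially $N_0=0$. In round $t$ let $i_0$ be the least
$i\le t$ with $\sum_{k>N_i}\m_t(k)>2^{-i}$, or $t+1$ if there is none. Choose
$N'_{i_0}<\dots<N'_{t+1}$ beyond $N_t$ and beyond the support of $\m_t$. For
$i=t+1,t,\dots,i_0$, {\em in this order}, do the following:
\begin{enumerate}
\item raise $\mu(x_n)$ to at least $\varepsilon_i$ for all $n\le N'_i$;
\item enumerate the algorithm until $G_{x_{N'_i}}$ has measure greater than
 $\varepsilon_i(1-2^{-t-1})$;
\item set $N_i=N'_i$.
\end{enumerate}
Each wait includes at least one step of the enumeration. If the enumerated part
of some $G_{x_n}$ ever has measure above the current $\mu(x_n)$, stop for good.
If we stop or wait forever, the algorithm does not have the distribution $\mu$.
Suppose neither happens.

Each marker moves finitely often: once the earlier ones have settled, every
further move of $N_i$ is caused by new $\m$-mass exceeding $2^{-i}$. In the
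limit $\sum_{k>N_i}\m(k)\le2^{-i}$. So $\sum_{k\ge n}\m(x_k)\preceq\mu(x_n)$,
with a constant depending on $e$. Use the tree $\{x_k:k\ge n\}$ at $x_n$, and
the tree of all extensions at each $1^j$, $j\le e$. By Theorem~\ref{t2},
$\alpha=1^e0^\infty$ has finite deficiency.

Let $V_i$ collect, at all times, the enumerated part of $G_{x_{N_i}}$ for the
current $N_i$. When $N_i$ moves in round $t$, the earlier markers have not yet
moved in that round. So the old set has measure at most $\varepsilon_i$, and it
contains the new one. Less than $\varepsilon_i2^{-t-1}$ is thus left behind.
Hence $\lambda(V_i)\le2\varepsilon_i$. The $V_i$ form a Martin-L\"of test, and
each of them contains all preimages of $\alpha$. \qed

\section{Mutual Information}

Levin has given three definitions of information in infinite sequences. That of
[Levin 74] is
\[ \mathbf i(\alpha:\beta)=\log\sum_{x,y}\m(x|\alpha)\,\m(y|\beta)\,
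 2^{\K(x)+\K(y)-\K(x,y)} . \]
That of [Levin 84] is $\I(\alpha:\beta)=\D((\alpha,\beta)/\M\otimes\M)$, where
pairs are interleaved and $\M\otimes\M$ is r.e.\ with value $\M(x)\M(y)$ on
$x\times y$. That of [Levin 12] is $\dd_{\M\otimes\M}(\alpha,\beta)$.
Theorem~\ref{t1} and (\ref{same}) identify the last two.

\begin{cor} The definitions of 1984 and 2012 differ by at most
$\K(\I(\alpha:\beta))+O(1)$. There is an algorithm, printing each pair of
prefixes $x,y$ with probability at most $\M(x)\M(y)$, whose infinite outputs on
Martin-L\"of random inputs are exactly the pairs with
$\I(\alpha:\beta)<\infty$.\end{cor}

The first definition is different from them. This can be seen from the
information a sequence has about itself. The next proof adapts the idea by
which [Hirschfeldt, Nies, Stephan] show that bases for randomness are low for
$\K$.

\begin{prp}\label{p2} If $c=\I(\alpha:\alpha)$ then
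$\K(y)-\K(y|\alpha)\prec c+\K(c)$ for all $y$.\end{prp}

\paragraph{Proof:} By superadditivity,
\begin{equation}\label{path}
 \sum_xv(x)\M(x)\le1\quad\mbox{if }v\ge0\mbox{ and }
 \sum_{x\subset\beta}v(x)\le1\mbox{ for all }\beta\in\Omega .
\end{equation}
Let $h(x,y)$ be the sum of $2^{-l(p)}$ over the programs $p$ on which the
optimal prefix machine with oracle $x$ outputs $y$ in exactly $l(x)$ steps. Put
$h(x)=\sum_yh(x,y)$. These functions are recursive, and (\ref{path}) applies to
$h$.

For each $x$ and $k\ge1$ with $\M(x)>2^{-k}$, give the weight $h(x)2^{-k-1}$ to
a recursive code of the test $4^{k-1}\cdot(x\times x)$. The weights are r.e.\
and their sum is at most $\sum h(x)\M(x)\le1$, so $\M$ majorizes their
distribution. For the least such $k$ the test has $\M\otimes\M$-mean at most
$1$. If $x\subset\alpha$, it contributes at least $h(x)/(8\M(x))$ at
$(\alpha,\alpha)$. Hence $\sum_{x\subset\alpha}h(x)/\M(x)<2^{c'}$ for some
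integer $c'\asymp c$.

The set $X=\{x:\sum_{u\subset x}h(u)/\M(u)<2^{c'}\}$ is r.e.\ given $c'$, and
contains all prefixes of $\alpha$. Apply (\ref{path}) to the function equal to
$2^{-c'}h/\M$ on $X$ and to $0$ elsewhere. This gives
$\sum_{x\in X}h(x)\le2^{c'}$. Therefore
\[ \m(y)\succeq\m(c')\,2^{-c'}\sum_{x\in X}h(x,y)
 \succeq\m(c)\,2^{-c}\,2^{-\K(y|\alpha)} . \] \qed

So $\I(\alpha:\alpha)<\infty$ implies that $\alpha$ is $\K$-trivial:
$\K(\alpha_n)\le\K(n)+O(1)$. But [Hirschfeldt, Weber] construct a sequence that
is not $\K$-trivial and has $\mathbf i(\alpha:\alpha)<\infty$. For that
sequence the information of 1974 is finite, while those of 1984 and 2012 are
infinite.

\end{document}
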